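\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\CP}{C_{\mathrm{P}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
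\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Dimension-Free Low-Temperature Asymptotics of the Poincaré and the log-Sobolev Constants for Polyak-Łojasiewicz Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chewi and Stromme proved that, in a fixed dimension, the log-Sobolev constant of $e^{-V/t}$ divided by $t$ converges to the Polyak-Łojasiewicz constant of $V$. We prove that this convergence is uniform in the dimension for finite-range interactions on graphs of subexponential growth, for summable power-law interactions on $\Z^d$, and for Hilbert-Schmidt perturbations of a Gaussian. For such potentials, the Polyak-Łojasiewicz inequality therefore implies a dimension-free log-Sobolev inequality, with asymptotically sharp constant, below a temperature that does not depend on the number of variables. Neither convexity nor weak coupling is assumed. The growth condition is necessary: the conclusion fails on every other graph of bounded degree.
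\end{abstract}

\section{Introduction}

For a probability measure $\mu$ on $\R^n$, the log-Sobolev constant $\CLS(\mu)$ and the Poincaré constant $\CP(\mu)$ are the smallest numbers such that
\[
\Ent_\mu(h^2)\le 2\CLS(\mu)\int|\nabla h|^2\,\dd\mu
\qquad\text{and}\qquad
\Var_\mu(h)\le \CP(\mu)\int|\nabla h|^2\,\dd\mu
\]
for every $h\in C_c^\infty(\R^n)$. Here $\Ent_\mu(f)=\int f\log f\,\dd\mu-\int f\,\dd\mu\,\log\int f\,\dd\mu$. One always has $\CP(\mu)\le\CLS(\mu)$. We study the Gibbs measures $\mu_t\propto e^{-V/t}$ at a small temperature $t>0$. They are the equilibria of the Langevin diffusion
\begin{equation}\label{langevin}
\dd X_s=-\nabla V(X_s)\,\dd s+\sqrt{2t}\,\dd B_s,
\end{equation}
along which the relative entropy decays at the exponential rate $2t/\CLS(\mu_t)$.

When $V$ has several wells, both constants blow up exponentially as $t\to0$ \cite{HKS,MS}. At the other extreme, they are $O(t)$ when $V$ is strongly convex, by the Bakry-Émery criterion \cite{BGL}. In optimization, the usual substitute for strong convexity is the Polyak-Łojasiewicz (PŁ) inequality
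\begin{equation}\label{PL}
2\alpha\,(V-\inf V)\le|\nabla V|^2,
\end{equation}
which says that $V-\inf V$ decays at rate $2\alpha$ along \eqref{langevin} with $t=0$. Throughout, $\alpha=\alpha(V)$ is the best constant in \eqref{PL}. The two rates were linked in \cite{CS}.

\begin{theorem}[Chewi-Stromme]\label{thmCS}
Let $V\in C^2(\R^n)$ have a unique minimizer $x_0$. Suppose that $\alpha>0$ and that $\Delta V/(1+|\nabla V|^2)$ is bounded above. Let $\lambda=\lambda(V)$ be the least eigenvalue of $\nabla^2V(x_0)$. Then
\[
\frac{\CLS(\mu_t)}{t}\xrightarrow[t\to0]{}\frac1\alpha
\qquad\text{and}\qquad
\frac{\CP(\mu_t)}{t}\xrightarrow[t\to0]{}\frac1\lambda .
\]
\end{theorem}

Ben Nejma \cite{BN} then studied potentials that are minimal on a whole domain. He disproved a conjecture of \cite{CS} about them, and found the first-order expansion of $\CP(\mu_t)$ for convex potentials and of $\CLS(\mu_t)$ on the line.

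In these results the dimension is fixed before $t$ tends to $0$, and the quantitative bounds of \cite{CS} for potentials with bounded Hessian need $t=O(1/n)$. At such temperatures, most of the mass of $\mu_t$ lies in a small ball on which $V$ is convex. The main use of the log-Sobolev inequality, in sampling as in statistical mechanics, is in the opposite regime where $t$ is fixed and $n\to\infty$. A typical point is then at distance of order $\sqrt{nt}$ from the minimizer, and the Hessian there may have a positive proportion of negative eigenvalues. Monmarché \cite{Mon} also points out that this dependence on $n$ prevents the use of Theorem \ref{thmCS} in infinite dimension. The Bakry-Émery criterion has no such limitation, which suggests the following question.

\begin{question}\label{question}
Does the PŁ inequality imply a dimension-free log-Sobolev inequality below a dimension-free temperature? Is the convergence in Theorem \ref{thmCS} uniform in $n$?
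\end{question}

\paragraph*{Main results.}
We answer both parts positively for potentials with local interactions, and we determine exactly the interaction graphs for which the answer is positive. We work under the following hypotheses, where $\|\cdot\|$ is the operator norm and $\alpha_0,\beta>0$ are fixed.

\begin{assumption}\label{ass}
The potential $V\in C^\infty(\R^n)$ and its Hessian $H=\nabla^2V$ satisfy:
\begin{itemize}[itemsep=1pt]
\item $V(0)=0$, and $V(x)>0$ for $x\neq0$;
\item the PŁ inequality holds, with $\alpha(V)\ge\alpha_0$;
\item $\|H(x)\|\le\beta$ and $\|H(x)-H(y)\|\le\beta|x-y|$ for all $x,y$.
\end{itemize}
\end{assumption}

Let $\G$ be a graph of bounded degree, and let $g(r)$ be the largest number of vertices in a ball of radius $r$. We say that $\G$ has \emph{subexponential growth} if $r^{-1}\log g(r)\to0$. A \emph{potential of range $R$ on $\G$} is a function $V$ on $\R^\Lambda$, where $\Lambda$ is any finite set of vertices, such that $\partial_i\partial_jV\equiv0$ whenever $\dist(i,j)>R$.

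\begin{theorem}\label{thmA}
Let $\mathcal V$ be the set of all potentials, in any number of variables, that satisfy Assumption \ref{ass} and belong to a given one of the following classes.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item Potentials of a fixed range $R$ on a fixed graph of subexponential growth.
\item Potentials on $\R^\Lambda$, with $\Lambda\subset\Z^d$ finite, such that $|\partial_i\partial_jV|\le\beta(1+|i-j|)^{-d-\sigma}$, for fixed $d$ and $\sigma>0$.
\item Potentials $\frac12|x|^2+\Psi(a_1x_1,\dots,a_nx_n)$ with $\|\nabla^2\Psi\|\le\beta$, for a fixed sequence $(a_i)_{i\ge1}$ such that $\sum_ia_i^2\le1$.
\end{enumerate}
Then
\[
\sup_{V\in\mathcal V}\left(\left|\frac{\CLS(\mu_t)}{t}-\frac1{\alpha(V)}\right|+\left|\frac{\CP(\mu_t)}{t}-\frac1{\lambda(V)}\right|\right)\xrightarrow[t\to0]{}0 .
\]
For potentials of range $R$ on $\Z^d$, the supremum is $O(t^{1/(8d+15)})$.
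\end{theorem}

\begin{remark}
In particular, there is $t_0>0$ such that $\CLS(\mu_t)\le 2t/\alpha$ for all $t\le t_0$ and all $V\in\mathcal V$. This bound passes to weak limits as $n\to\infty$. The Gaussian $\mathcal N(0,\frac t\beta I)$ has relative entropy at most $\frac n2\log\frac\beta\alpha$, so the diffusion \eqref{langevin} started from it mixes in time $O(\log n)$.
\end{remark}

\begin{remark}
Class (i) includes vector-valued spins, by replacing each vertex with a clique. A basic example is $\sum_i\psi(x_i)+J\sum_{i\sim j}(x_i-x_j)^2$, where $\psi(0)=0$, $s\psi'(s)\ge as^2$ for some $a>0$, and $\psi'',\psi'''$ are bounded. The function $\psi$ need not be convex, and $J\ge0$ is arbitrary.
\end{remark}

The second main result shows that the growth condition in (i) cannot be weakened.

\begin{theorem}\label{thmB}
Let $\G$ be a graph of bounded degree that does not have subexponential growth. There exist $\alpha_0,\beta>0$ such that, for every $t\in(0,\frac12]$, some potential of range $2$ on $\G$ satisfies Assumption \ref{ass} and
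\[
\CLS(\mu_t)\ge\CP(\mu_t)\ge\tfrac14e^{1/t}.
\]
\end{theorem}

Thus, for finite-range potentials on a graph of bounded degree, \emph{Theorem \ref{thmCS} holds uniformly in the dimension if and only if the graph has subexponential growth.}

Theorem \ref{thmA} follows from a non-asymptotic estimate in which $n$ is replaced by a \emph{local dimension} $M$ (Definition \ref{defloc}). Roughly speaking, $V$ has local dimension at most $M$ if the identity is a sum of nonnegative matrices of trace at most $M$, each of which nearly commutes with every $H(x)$.

\begin{theorem}\label{thmC}
There exist $\eps_0,C>0$, depending only on $\alpha_0$ and $\beta$, with the following property. Let $V$ satisfy Assumption \ref{ass} and have local dimension at most $M$ at accuracy $\eps\le\eps_0$. Then, for $0<t\le\eps^{11}M^{-2}$,
\begin{align}
\left|\frac{\CP(\mu_t)}{t}-\frac1\lambda\right|&\le C\eps,\label{mainP}\\
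\left|\frac{\CLS(\mu_t)}{t}-\frac1\alpha\right|&\le C\eps.\label{mainLS}
\end{align}
\end{theorem}

\begin{remark}
The closest earlier results on lattices are the low-temperature spectral gap estimates of Sjöstrand \cite{Sj}, Bach, Jecko and Sjöstrand \cite{BJS}, and Bach and Møller \cite{BM}. They concern single-site potentials perturbed by a pair interaction, and our upper bound on $\CP$ follows their use of the Witten Laplacian on one-forms. Di Gesù and Le Peutrec \cite{DL} obtain bounds uniform in the number of variables for a discretized Allen-Cahn energy. The classical criteria for a uniform log-Sobolev inequality \cite{SZ,Ze,BH,Yo,OR} require estimates on conditional measures that hold for all boundary conditions. The PŁ inequality is not preserved by conditioning, and in our setting conditional measures may have exponentially large constants (Remark \ref{conditioning}).
\end{remark}

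\begin{remark}
The proof in \cite{CS} tightens a defective log-Sobolev inequality, and the defect grows with $n$. We construct instead a weighted Fisher information that decays at the sharp rate, with no additive error. The price is a stronger smoothness hypothesis than in Theorem \ref{thmCS}. We have not tried to optimize the exponents.
\end{remark}

\section{Preliminaries on functional inequalities and locality}\label{prelim}

This section collects two standard facts, and then defines and estimates the local dimension. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\alpha_0$ and $\beta$, as do the constants in the $O(\cdot)$ notation, and $\eps$ is small enough in terms of $\alpha_0$ and $\beta$.

\paragraph{The Poincaré inequality and Bochner's formula.}
The generator $L=t\Delta-\nabla V\cdot\nabla$ of \eqref{langevin} satisfies $-\int uLv\,\dd\mu_t=t\int\nabla u\cdot\nabla v\,\dd\mu_t$. Bochner's formula and the spectral theorem give the integrated Bakry-Émery criterion \cite[Section 4.8]{BGL}.

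\begin{proposition}\label{bochner}
Let $\rho>0$. If
\[
\int\Big(\ip{H\nabla u}{\nabla u}+t\,\|\nabla^2u\|_{\mathrm{HS}}^2\Big)\dd\mu_t\ge\rho\int|\nabla u|^2\,\dd\mu_t
\]
for all $u\in C_c^\infty(\R^n)$, then $\CP(\mu_t)\le t/\rho$.
\end{proposition}

\paragraph{About the assumptions.}
The PŁ inequality implies quadratic growth \cite{OV,KNS}. Under Assumption \ref{ass} we therefore have
\begin{equation}\label{growth}
\tfrac\alpha2|x|^2\le V(x)\le\tfrac\beta2|x|^2,\qquad \alpha|x|\le|\nabla V(x)|\le\beta|x|,\qquad \alpha\le\lambda\le\beta .
\end{equation}
In particular $\mu_t$ has Gaussian tails, which justifies the integrations by parts below.

\paragraph{The local dimension.}
For a symmetric matrix $0\le W\le I$, write $\ip uv_W=\ip{Wu}{v}$ and $|v|_W^2=\ip vv_W$. For a symmetric matrix $Z$, write $|Z|_W^2=\tr(WZ^2)$. Let $\Pi_r$ be the orthogonal projection onto the sum of the eigenspaces of $W$ with eigenvalue larger than $r$. Given $M\ge1$, we have
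\[
W=\int_0^1\Pi_r\,\dd r,\qquad\text{and we set}\qquad \check W=\min(W,1/M)=\int_0^{1/M}\Pi_r\,\dd r .
\]

\begin{definition}\label{defloc}
The matrix $W$ is \emph{$\eps$-adapted} to $V$ if
\begin{equation}\label{adapted}
\int_0^1\sup_{y\in\R^n}\big|\big(H(y)\Pi_r-\Pi_rH(y)\big)v\big|^2\,\dd r\le\eps^2|v|_W^2\qquad\text{for all }v\in\R^n .
\end{equation}
The potential $V$ has \emph{local dimension at most $M$ at accuracy $\eps$} if there is a finite or countable family $(W_o)$ of $\eps$-adapted matrices such that
\begin{equation}\label{partition}
\sum_oW_o=I,\qquad \tr W_o\le M\ \text{ for all }o,\qquad \sum_o\check W_o\le\eps I .
\end{equation}
Given such a family, a vector is called \emph{local} if it lies in the range of a projection $\Pi_r^o$ associated with some $W_o$ and some $r\ge1/M$.
\end{definition}

The single matrix $W=I$ shows that $M=\max(n,1/\eps)$ is always admissible. Theorem \ref{thmA} is an immediate consequence of Theorem \ref{thmC} and the next proposition.

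\begin{proposition}\label{examples}
For each of the three classes in Theorem \ref{thmA} and each $\eps\in(0,\frac12)$, there is $M<\infty$ such that all potentials in the class have local dimension at most $M$ at accuracy $\eps$. For potentials of range $R$ on $\Z^d$, one can take $M$ of order $\eps^{-4d-2}$.
\end{proposition}

\begin{proof}
In this proof, constants may depend on the data defining the class. All the matrices $W$ will be diagonal, with entries $w_i\in[0,1]$, so that $\Pi_r$ multiplies by the indicator $\mathbf 1_r$ of $\{i:w_i>r\}$.

Suppose that $|\partial_i\partial_jV|\le J_{ij}$, where $J$ is symmetric with row sums at most $B$. By the Cauchy-Schwarz inequality, the integrand in \eqref{adapted} is at most $B\sum_{i,j}J_{ij}|\mathbf 1_r(i)-\mathbf 1_r(j)|v_j^2$. Integrating in $r$, we see that $W$ is $\eps$-adapted as soon as
\begin{equation}\label{slow}
B\sum_jJ_{ij}|w_i-w_j|\le\eps^2w_i\qquad\text{for all }i .
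\end{equation}

(i) Take $J_{ij}=\beta\mathbf 1_{\dist(i,j)\le R}$. By subexponential growth, $S(\kappa)=\sup_i\sum_je^{-\kappa\dist(i,j)}$ is finite for all $\kappa>0$. For $o,i\in\Lambda$, put
\[
w^o_i=\frac{e^{-\kappa\dist(o,i)}}{\sum_{o'\in\Lambda}e^{-\kappa\dist(o',i)}}\le e^{-\kappa\dist(o,i)} .
\]
If $\dist(i,j)\le R$, then $|w^o_i-w^o_j|\le(e^{2\kappa R}-1)w^o_i$. Hence \eqref{slow} holds for $\kappa=c\eps^2$. Moreover $\sum_ow_i^o=1$, $\sum_iw^o_i\le S(\kappa)$, and
\[
\sum_o\min(w_i^o,1/M)\le M^{-1/2}\sum_o\sqrt{w_i^o}\le M^{-1/2}S(\kappa/2).
\]
So $M=(S(\kappa/2)/\eps)^2$ is admissible. On $\Z^d$ we have $S(\kappa)\le C\kappa^{-d}$ for $\kappa\le1$.

(ii) Take $J_{ij}=\beta(1+|i-j|)^{-d-\sigma}$. For $\ell\ge1$, let $\phi(u)=(1+|u|/\ell)^{-d-\sigma/2}$, and put $w_i^o=\phi(i-o)/\sum_{u\in\Z^d}\phi(u)$ for $o\in\Z^d$. By translation it is enough to check \eqref{slow} for $o=0$, with $i,j$ ranging over $\Z^d$. If $|i-j|\le(\ell+|i|)/2$, then $|\phi(j)/\phi(i)-1|\le C\min(1,|i-j|/\ell)$. The remaining $j$ contribute to $\sum_jJ_{ij}|\phi(j)/\phi(i)-1|$ at most
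\[
C\ell^{-\sigma}+C(\ell+|i|)^{-d-\sigma}\,\frac{\ell^d}{\phi(i)}\le C\ell^{-\sigma}.
\]
The whole sum therefore tends to $0$ as $\ell\to\infty$, uniformly in $i$, and we fix $\ell$ so that \eqref{slow} holds. The traces are at most $1$. The last condition in \eqref{partition} holds for large $M$ by dominated convergence.

(iii) Choose $m\ge1$ with $\sum_{i>m}a_i^2\le\eps^3$. If $n\le m$, we take $W=I$. Otherwise, let $u_i=1$ for $i\le m$, let $u_i=a_i^2/\eps^2$ for $m<i\le n$, and let $\bar u=\sum_{i>m}u_i\le\eps$. Put
\[
w^0=(1-\bar u)u,\qquad w^o=u_ou+(1-u_o)\mathbf 1_{\{o\}}\quad(m<o\le n).
\]
These weights add up to $1$, have trace at most $m+2$, and satisfy $\sum_o\min(w_i^o,1/M)\le\eps+2/M$. For a set $S$ of indices, let $\Pi_S$ be the coordinate projection and $A_S=\mathrm{diag}(a_i)\Pi_S$. The form of $V$ gives
\[
|(H\Pi_S-\Pi_SH)v|^2\le\beta^2\big(\|A_{S^c}\|^2|A_Sv|^2+\|A_S\|^2|A_{S^c}v|^2\big).
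\]
The right-hand side is at most $2\beta^2\eps^2|v|_u^2$ if $S\supset\{1,\dots,m\}$. It is at most $\beta^2\eps^2u_o(v_o^2+|v|_u^2)\le\beta^2\eps^2|v|^2_{w^o}$ if $S=\{o\}$ with $o>m$. The level set $\{w^0>r\}$ is of the first kind for $r<1-\bar u$, and is empty otherwise. The level set $\{w^o>r\}$ is of the first kind for $r<u_o$, and is $\{o\}$ or empty otherwise. All the weights are thus $2\beta\eps$-adapted. Replacing $\eps$ by $c\eps$ finishes the proof.
\end{proof}

\paragraph{Localizing the PŁ inequality.}
From now on, except in Subsection \ref{counter}, we fix $V,\eps,M,t$ as in Theorem \ref{thmC}, together with a family $(W_o)$. We set
\begin{equation}\label{delta}
\delta^2=\frac{\eps^5}{M},\qquad\text{so that}\qquad \frac{\sqrt{tM}}{\delta}\le\eps^3 .
\end{equation}
For a member $W$ of the family, define
\[
V_W(x)=\int_0^1V(\Pi_rx)\,\dd r,\qquad N(x)=|\nabla V(x)|_W^2 .
\]
For diagonal $W$, the first formula is the Lovász extension of the set function $S\mapsto V(\Pi_Sx)$. The next lemma shows that $V_W$ and $N$ inherit the PŁ inequality, with almost the same constant. It plays the role that the IMS localization formula has for Schrödinger operators.

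\begin{lemma}\label{loc}
For all $x,y,v\in\R^n$, the following hold.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item $|H(x)v|_W\le C|v|_W$.
\item $\displaystyle\int_0^1|\nabla V(\Pi_rx)-\Pi_r\nabla V(x)|^2\,\dd r\le4\eps^2|x|_W^2$, and
\[
\big|v\cdot\nabla V_W(x)-\ip{v}{\nabla V(x)}_W\big|\le2\eps|v|_W|x|_W .
\]
\item $\frac\alpha2|x|_W^2\le V_W(x)\le\frac\beta2|x|_W^2$, and $2(\alpha-4\eps)V_W(x)\le N(x)\le C|x|_W^2$.
\item If $r\ge1/M$, then $\|\Pi_r(H(x+y)-H(y))\|^2\le C\sqrt M\,|x|_W$.
\item If $\alpha\eps|x|_W^2\le2\delta^2$, then $\ip{H(x)v}{v}_W\ge(\lambda-C\eps)|v|_W^2-C|v|_{\check W}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_r(v)=\sup_y|\Pi_rH(y)v|$. Since $|H\Pi_rv|\le\beta|\Pi_rv|$, condition \eqref{adapted} gives
\begin{equation}\label{mr}
\int_0^1m_r(v)^2\,\dd r\le(\beta+\eps)^2|v|_W^2,
\end{equation}
which implies (a).

For an orthogonal projection $\Pi$, we have the two orthogonal decompositions
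\begin{align*}
(H\Pi-\Pi H)x&=(I-\Pi)H\Pi x-\Pi H(I-\Pi)x,\\
\nabla V(\Pi x)-\Pi\nabla V(x)&=(I-\Pi)\big(\nabla V(\Pi x)-\nabla V(0)\big)-\Pi\big(\nabla V(x)-\nabla V(\Pi x)\big).
\end{align*}
Each term on the right of the second line is an average, along a segment, of the term above it. Hence \eqref{adapted} gives the first part of (b). The second part follows by the Cauchy-Schwarz inequality, because the difference to be bounded equals $\int_0^1\ip{\Pi_rv}{\nabla V(\Pi_rx)-\Pi_r\nabla V(x)}\,\dd r$.

The bounds on $V_W$ in (c) come from \eqref{growth}, and the upper bound on $N$ comes from (a). By (b) and the PŁ inequality at the points $\Pi_rx$,
\[
\sqrt N\ge\Big(\int_0^1|\nabla V(\Pi_rx)|^2\,\dd r\Big)^{1/2}-2\eps|x|_W\ge\Big(1-\frac{2\eps}\alpha\Big)\sqrt{2\alpha V_W},
\]
which completes (c).

For (d), note that $m_r(x)$ is nonincreasing in $r$. Thus \eqref{mr} gives $m_r(x)\le C\sqrt M|x|_W$ for $r\ge1/M$. The map $h(y)=\Pi_r(\nabla V(x+y)-\nabla V(y))$ is bounded by $m_r(x)$, and its differential is $2\beta$-Lipschitz. Taylor's formula yields $\|Dh(y)\|\le2m_r(x)/s+\beta s$ for all $s>0$. Optimizing in $s$ gives $\|Dh(y)\|^2\le8\beta m_r(x)$, which is (d).

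Finally, \eqref{adapted} gives
\[
\ip{H(x)v}{v}_W\ge\int_0^1\ip{H(x)\Pi_rv}{\Pi_rv}\,\dd r-\eps|v|_W^2 .
\]
Under the hypothesis of (e) we have $\sqrt M|x|_W\le C\eps^2$. By (d) with $y=0$, the integrand is at least $(\lambda-C\eps)|\Pi_rv|^2$ for $r\ge1/M$. For $r<1/M$ it is at least $-\beta|\Pi_rv|^2$. This proves (e).
\end{proof}

In the other direction, the PŁ constant can be recovered from local vectors alone.

\begin{lemma}\label{glue}
Let $K,A\ge0$. If $2V(y)\le K|\nabla V(y)|^2+A\eps|y|^2$ for all local vectors $y$, then $1/\alpha\le K+C(1+K+A)\eps$.
\end{lemma}

\begin{proof}
Fix $x\in\R^n$. Integrating the second part of Lemma \ref{loc}(b) along the segment $[0,x]$ and summing over $o$ gives $|\sum_oV_{W_o}(x)-V(x)|\le\eps|x|^2$. By the last condition in \eqref{partition},
\[
\sum_o\int_{1/M}^1V(\Pi_r^ox)\,\dd r\ge V(x)-C\eps|x|^2 .
\]
By the first part of Lemma \ref{loc}(b) and Minkowski's inequality,
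\[
\sum_o\int_0^1|\nabla V(\Pi_r^ox)|^2\,\dd r\le\big(|\nabla V(x)|+2\eps|x|\big)^2 .
\]
Apply the hypothesis to $y=\Pi^o_rx$, integrate over $r\in[1/M,1]$ and sum over $o$. Since $\alpha|x|\le|\nabla V(x)|$, we obtain $2V(x)\le\big(K+C(1+K+A)\eps\big)|\nabla V(x)|^2$.
\end{proof}

\section{Dimension-free asymptotics of Poincaré constants}

We first prove Theorem \ref{thmB}, which shows what can go wrong in high dimension, and then the estimate \eqref{mainP}.

\subsection{A counterexample on graphs of exponential growth}\label{counter}

\paragraph{General heuristics.}
A variable in an asymmetric well has a small nonzero mean at every positive temperature. A linear form of norm one in $m$ such variables can have a mean $\sqrt m$ times larger, with no increase in variance. Collecting this signal at a single vertex through a tree of depth $r$ costs a factor $\tau^r$, where $\tau<1$ keeps the potential strongly convex. If $m$ grows exponentially with $r$, the gain exceeds the cost. The root can then be moved to any prescribed place, for instance to the top of a distant bump that is too small to spoil the PŁ inequality.

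\begin{proof}[Proof of Theorem \ref{thmB}]
There is $\gamma>0$ such that, for arbitrarily large $r$, some ball $B(o,r)$ has at least $e^{\gamma r}$ vertices. One of the spheres around $o$, of radius $h\le r$, then has at least $e^{\gamma r}/(r+1)$ vertices. Call them leaves. Fix a breadth-first spanning tree of the ball rooted at $o$, and let $\Lambda$ consist of the leaves and their ancestors. For $v\in\Lambda$, let $|v|=\dist(o,v)$, and let $m_v$ be the number of leaves that are equal to $v$ or descend from $v$.

\medskip
\noindent\textbf{Step 1.} \textit{The potential.}
Define
\[
(Tx)_v=\sum_{u\text{ child of }v}\sqrt{m_u/m_v}\;x_u .
\]
The Cauchy-Schwarz inequality gives $\|T\|\le1$. Let $\psi$ be defined by $\psi(0)=\psi'(0)=0$ and $\psi''=2-\tanh$. Let $b\colon\R\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\tau_0=e^{-\gamma/4}$. For $\tau\in[0,\tau_0]$ and $z\ge6$, set
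\[
\xi=(I-\tau T)x,\qquad V^0(x)=\sum_{v\in\Lambda}\psi(\xi_v),\qquad V(x)=V^0(x)+16\,b(x_o-z).
\]
This potential has range $2$ and vanishes only at $0$. It satisfies the two Hessian bounds in Assumption \ref{ass} with a constant $\beta$ that depends only on $b$.

The function $V^0$ is $a$-strongly convex with $a=(1-\tau_0)^2$, so $|\nabla V^0(x)|\ge a|x|$. The gradient of the bump vanishes when $|x|\le z-2$. We fix $z$ so large that $16\sup|b'|\le a(z-2)/2$. Then $|\nabla V(x)|\ge a|x|/2$ everywhere, and since $V\le\beta|x|^2/2$, Assumption \ref{ass} holds with $\alpha_0=a^2/(4\beta)$. None of these constants depends on $r$, $\tau$ or $t$.

\medskip
\noindent\textbf{Step 2.} \textit{The bump is a bottleneck.}
Fix $t\le\frac12$. Under $\mu^0\propto e^{-V^0/t}$, the $\xi_v$ are independent, with density proportional to $e^{-\psi/t}$, and
\begin{equation}\label{root}
x_o=\sum_{v\in\Lambda}\tau^{|v|}\sqrt{m_v/m_o}\;\xi_v .
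\end{equation}
Since $s^2/2\le\psi(s)\le3s^2/2$, the variable $\xi_o$ lies in each of the intervals $(2,3)$ and $(-3,-2)$ with probability at least $e^{-15/t}$. An interval of length $4$ misses one of them. Conditioning on the other $\xi_v$, we get $\mu^0(|x_o-z|\ge2)\ge e^{-15/t}$. Consequently,
\begin{equation}\label{neck}
\mu_t\le e^{15/t}\mu^0\qquad\text{and}\qquad\mu_t(|x_o-z|\le1)\le e^{-1/t}.
\end{equation}

\medskip
\noindent\textbf{Step 3.} \textit{Balancing the two sides.}
For $\tau=0$ we have $x_o=\xi_o$, so $\mu_t(x_o>z)\le e^{15/t}e^{-z^2/(2t)}<\frac12$.

Now take $\tau=\tau_0$. The common mean of the $\xi_v$ under $\mu^0$ is positive, because $\psi(s)<\psi(-s)$ for $s>0$. The coefficients in \eqref{root} have sum at least $\tau_0^h\sqrt{m_o}\ge e^{\gamma r/4}/\sqrt{r+1}$, and their squares have sum at most $(1-\tau_0^2)^{-1}$. By Chebyshev's inequality and \eqref{neck}, we can choose $r$ so large that $\mu_t(x_o>z)>\frac12$.

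By continuity, some $\tau\in(0,\tau_0)$ gives $\mu_t(x_o>z)=\frac12$. Let $\varphi=\max(-1,\min(1,x_o-z))$. By \eqref{neck}, this function takes each of the values $\pm1$ with probability at least $\frac14$. Hence $\Var_{\mu_t}(\varphi)\ge\frac14$, whereas $\int|\nabla\varphi|^2\,\dd\mu_t\le e^{-1/t}$.
\end{proof}

\begin{remark}\label{conditioning}
As in Step 1, the potential $\frac12(x_1^2+x_2^2)+16\,b(x_1)b(x_2-z)$ satisfies Assumption \ref{ass} for large $z$. Its restriction to the line $x_2=z$ is a symmetric double well. So even single-site conditional measures can have exponentially large Poincaré constants under the hypotheses of Theorem \ref{thmA}.
\end{remark}

\subsection{The case of bounded local dimension}

The next lemma excludes the mechanism above: from the point of view of a local vector, the thermal noise is negligible.

\begin{lemma}\label{noise}
Let $W$ be a member of the family. For every bounded smooth $\varphi$ with bounded gradient,
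\begin{equation}\label{hardy}
\int N\varphi^2\,\dd\mu_t\le2\beta Mt\int\varphi^2\,\dd\mu_t+4t^2\int|\nabla\varphi|^2\,\dd\mu_t .
\end{equation}
Moreover, if $X\sim\mu_t$, then for every local vector $y$ and every $z\in\R^n$,
\begin{equation}\label{frozen}
\E\big|\big(H(X+z)-H(z)\big)y\big|^2\le C\eps^2|y|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Apply the identity $\int\nabla V\cdot Y\,\dd\mu_t=t\int\dv Y\,\dd\mu_t$ to $Y=\varphi^2W\nabla V$. This gives
\[
\int N\varphi^2\,\dd\mu_t=\int\Big(t\varphi^2\tr(WH)+2t\varphi\ip{\nabla V}{\nabla\varphi}_W\Big)\dd\mu_t .
\]
The integrand on the right is at most $\beta Mt\varphi^2+\frac12N\varphi^2+2t^2|\nabla\varphi|^2$, which proves \eqref{hardy}. Taking $\varphi=1$ and using Lemma \ref{loc}(c), we get $\E|X|_W^2\le CMt$. If $y=\Pi_ry$ with $r\ge1/M$, then Lemma \ref{loc}(d) and the symmetry of $H$ bound the left-hand side of \eqref{frozen} by $C\sqrt M\,|y|^2\,\E|X|_W\le CM\sqrt t\,|y|^2\le C\eps^2|y|^2$.
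\end{proof}

\begin{proof}[Proof of \eqref{mainP}]
\textbf{Step 1.} \textit{Upper bound.}
Let $u\in C_c^\infty(\R^n)$ and let $W$ be a member of the family. Apply \eqref{hardy} to the components of $W^{1/2}\nabla u$ and use \eqref{delta}:
\[
\int_{\{N\ge\delta^2\}}|\nabla u|_W^2\,\dd\mu_t\le C\eps^6\int\Big(|\nabla u|_W^2+t|\nabla^2u|_W^2\Big)\dd\mu_t .
\]
On $\{N\ge\delta^2\}$ we have $\ip{H\nabla u}{\nabla u}_W\ge-C|\nabla u|_W^2$ by Lemma \ref{loc}(a). On $\{N<\delta^2\}$, Lemma \ref{loc}(e) applies, thanks to Lemma \ref{loc}(c). Therefore
\[
\int\Big(\ip{H\nabla u}{\nabla u}_W+t|\nabla^2u|_W^2\Big)\dd\mu_t\ge\int\Big((\lambda-C\eps)|\nabla u|_W^2-C|\nabla u|^2_{\check W}\Big)\dd\mu_t .
\]
We sum over the family using \eqref{partition}. Proposition \ref{bochner} then gives $\CP(\mu_t)\le t/(\lambda-C\eps)$.

\medskip
\noindent\textbf{Step 2.} \textit{Lower bound.}
Let $K=\CP(\mu_t)/t$, so that $K\le C$ by Step 1. Let $y$ be local. Integration by parts shows that $y\cdot\nabla V$ has mean zero and variance $t\,\E\ip{H(X)y}{y}$. The Poincaré inequality for this function reads $\E\ip{H(X)y}{y}\le K\,\E|H(X)y|^2$. By \eqref{frozen},
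\[
\ip{H(0)y}{y}\le K|H(0)y|^2+C\eps|y|^2 .
\]
The quadratic potential $\frac12\ip{H(0)x}{x}$ satisfies Assumption \ref{ass} and has PŁ constant $\lambda$. The matrices $W_o$ are also $\eps$-adapted to it. Applying Lemma \ref{glue} to this potential gives $1/\lambda\le K+C\eps$.
\end{proof}

\section{Dimension-free asymptotics of log-Sobolev constants}

In this section we prove \eqref{mainLS}, which completes the proofs of Theorems \ref{thmC} and \ref{thmA}.

Let $f$ be a density with respect to $\mu_t$ and let $p=t\nabla\log f$. The Bakry-Émery argument differentiates the mean of $|p|^2$ along the semigroup, and it fails where $V$ is not convex. We replace $|p|^2$ by $\sum_o\theta_o(x)|p|^2_{W_o}$, for suitable bounded weights $\theta_o$. The key observation is that wherever $p$ is not negligible, it is locally close to $\nabla V$. If $\theta_o$ is close to $2\alpha V_{W_o}/|\nabla V|^2_{W_o}$, the term of index $o$ then behaves like $2\alpha V_{W_o}$, which decreases at the desired rate. The PŁ inequality is what guarantees $\theta_o\le1$. Where $|x|_{W_o}$ is small, we take $\theta_o=1$ and use convexity.

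Inserting a weight in the Bakry-Émery computation is a known device; see \cite{ABJ,St,CGMZ}. The ingredients specific to this proof are the choice of the weight and the estimate in Step 3.

\begin{proof}[Proof of \eqref{mainLS}]
In Steps 1 to 3, $W$ is a fixed member of the family.

\medskip
\noindent\textbf{Step 1.} \textit{Construction of the weight.}
Let $\alpha'=\alpha-5\eps$ and $G=N-2\alpha'V_W$. By Lemma \ref{loc}(c), the functions $N$, $V_W$ and $|x|_W^2$ are comparable, and
\begin{equation}\label{G}
\alpha\eps|x|_W^2\le G(x)\le N(x).
\end{equation}
Choose a smooth function $k$ on $[0,\infty)$ with $0\le k'\le1$, such that $k(s)=s$ for $s\le\delta^2$ and $k'(s)=0$ for $s\ge2\delta^2$. Define
\[
U=2\alpha'V_W+k(G),\qquad\theta=U/N .
\]
On the set $\{N<\delta^2\}$ we have $U=N$, and we put $\theta=1$ at the zeros of $N$. Thus $\theta$ is smooth. Since $0\le k(G)\le G$,
\begin{equation}\label{theta}
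c\le\theta\le1 .
\end{equation}
For every vector $v$,
\begin{equation}\label{derivs}
\begin{gathered}
v\cdot\nabla N=2\ip{Hv}{\nabla V}_W,\qquad v\cdot\nabla U=2\alpha'\big(1-k'(G)\big)\,v\cdot\nabla V_W+k'(G)\,v\cdot\nabla N,\\
N\,v\cdot\nabla\theta=v\cdot\nabla U-\theta\,v\cdot\nabla N .
\end{gathered}
\end{equation}
By Lemma \ref{loc}(a)--(c), all three expressions are $O(|v|_W\sqrt N)$. As $\nabla\theta=0$ on $\{N<\delta^2\}$, we deduce that
\begin{equation}\label{dtheta}
|v\cdot\nabla\theta|\le\frac{C|v|_W}{\max(\delta,\sqrt N)} .
\end{equation}

\medskip
\noindent\textbf{Step 2.} \textit{A pointwise inequality.}
For $x,p\in\R^n$, set
\[
q=\nabla V(x)-p,\qquad F=|p|_W^2,\qquad\chi=\frac{F}{\sqrt{\delta^2+F}},\qquad Q=F\,p\cdot\nabla\theta(x)+2\theta(x)\ip{H(x)p}{p}_W .
\]
We claim that
\begin{equation}\label{pointwise}
Q\ge(2\alpha-C\eps)F-C|p|_{\check W}^2-\frac{C}{\eps^2\delta}\,\chi\,|q|_W^2 .
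\end{equation}
By \eqref{G}, Lemma \ref{loc}(e) and the inequality $\lambda\ge\alpha$, we know that
\begin{equation}\label{convex}
\ip{H(x)p}{p}_W\ge(\alpha-C\eps)F-C|p|^2_{\check W}\qquad\text{whenever }G(x)\le2\delta^2 .
\end{equation}
There are three cases.

\emph{Case 1: $N<\delta^2$.} Then $\theta=1$ near $x$ and $G\le\delta^2$, so \eqref{pointwise} follows from \eqref{convex}.

\emph{Case 2: $N\ge\delta^2$ and $|q|_W\le\eps|p|_W$.} Then $|N-F|\le3\eps F$ and $|x|_W\le C\sqrt F$. Lemma \ref{loc}(a) and (b) give
\[
p\cdot\nabla N=2\ip{Hp}{p}_W+O(\eps F),\qquad p\cdot\nabla V_W=F+O(\eps F),
\]
and \eqref{dtheta} gives $|p\cdot\nabla\theta|\le C$. Using \eqref{derivs}, we find
\begin{align*}
Q&=N\,p\cdot\nabla\theta+\theta\,p\cdot\nabla N+O(\eps F)=p\cdot\nabla U+O(\eps F)\\
&=2\alpha'\big(1-k'(G)\big)F+2k'(G)\ip{Hp}{p}_W+O(\eps F).
\end{align*}
Since $k'(G)\in[0,1]$ vanishes unless $G\le2\delta^2$, the claim again follows from \eqref{convex}.

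\emph{Case 3: $N\ge\delta^2$ and $|q|_W>\eps|p|_W$.} Then $\delta\le|p|_W+|q|_W\le2|q|_W/\eps$, so that $\delta^2+F\le5|q|_W^2/\eps^2$. By \eqref{dtheta} and Lemma \ref{loc}(a),
\[
2\alpha F+|Q|\le CF\Big(1+\frac{\sqrt F}\delta\Big)\le\frac C\delta\,\chi\,(\delta^2+F)\le\frac{C}{\eps^2\delta}\,\chi\,|q|_W^2 .
\]
This proves \eqref{pointwise}.

\medskip
\noindent\textbf{Step 3.} \textit{The field $p$ is either negligible or close to $\nabla V$.}
Let $f$ be a smooth probability density with respect to $\mu_t$. Assume that it is bounded above and away from zero, and has bounded first and second derivatives. Write $\E_f$ for integration against $f\mu_t$. Let
\[
p=t\nabla\log f,\qquad Z=t\nabla^2\log f,
\]
and let $q,F,\chi,Q$ be the corresponding functions of $x$. We claim that
\begin{equation}\label{key}
\frac1\delta\,\E_f\big[\chi|q|_W^2\big]\le C\eps^3\,\E_f\big[F+t|Z|_W^2\big].
\end{equation}
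The right-hand side contains no additive constant. This is what will allow us to sum over an arbitrarily large family.

Since $q=-t\nabla\log(fe^{-V/t})$, we have $\E_f[q\cdot Y]=t\,\E_f[\dv Y]$. We apply this to $Y=\chi Wq$. The differential of $q$ is $H-Z$, and $|\tr(WZ)|\le\sqrt M|Z|_W$, so
\[
\E_f\big[\chi|q|_W^2\big]\le t\,\E_f\Big[\chi\big(\beta M+\sqrt M|Z|_W\big)+|q|_W|\nabla\chi|\Big].
\]
From $\nabla F=2ZWp$ we get
\begin{equation}\label{dF}
|\nabla F|\le2\sqrt F\,|Z|_W,\qquad\text{hence}\qquad|\nabla\chi|^2\le\frac{4F|Z|_W^2}{\delta^2+F}\le\frac{4\chi|Z|_W^2}{\delta}.
\end{equation}
It follows that $t|q|_W|\nabla\chi|\le\frac12\chi|q|_W^2+2t^2|Z|_W^2/\delta$. We absorb the first of these terms in the left-hand side, which is finite. Using $\chi\le F/\delta$ and $\chi\le\sqrt F$, we obtain
\[
\frac1\delta\,\E_f\big[\chi|q|_W^2\big]\le\frac{2\beta tM}{\delta^2}\,\E_f[F]+\frac{2\sqrt{tM}}{\delta}\,\E_f\big[\sqrt{tF}\,|Z|_W\big]+\frac{4t}{\delta^2}\,\E_f\big[t|Z|_W^2\big].
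\]
By \eqref{delta}, this implies \eqref{key}.

\medskip
\noindent\textbf{Step 4.} \textit{Dissipation and upper bound.}
Let $f_0$ be a smooth positive probability density that is constant outside a compact set, and let $f_s=e^{sL}f_0$. These densities are smooth, and stay between $\inf f_0$ and $\sup f_0$. The drift $\nabla V$ has bounded first and second derivatives. Differentiating \eqref{langevin} twice with respect to the initial point shows that the same is true of $f_s$, locally uniformly in $s$. So Step 3 applies to each $f_s$.

The function $\psi=t\log f_s$ satisfies $\partial_s\psi=L\psi+|\nabla\psi|^2$. Hence $\partial_sp=Lp-Hp+2Zp$, and
\[
\partial_sF=LF+2p\cdot\nabla F-2\ip{Hp}{p}_W-2t|Z|_W^2 .
\]
Since $L(f_sF)=f_sLF+FLf_s+2f_s\,p\cdot\nabla F$, this can be written as
\[
(\partial_s-L)(f_sF)=-2f_s\Big(\ip{Hp}{p}_W+t|Z|_W^2\Big).
\]
We integrate against $\theta\mu_t$ and integrate by parts. This is legitimate because $\theta$, $f_sF$, their gradients and the right-hand side are bounded. The result is
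\begin{equation}\label{dissipation}
-\frac{\dd}{\dd s}\,\E_{f_s}[\theta F]=\E_{f_s}\Big[Q+t\,\nabla\theta\cdot\nabla F+2t\theta|Z|_W^2\Big].
\end{equation}
By \eqref{dtheta}, \eqref{dF} and \eqref{delta},
\[
t|\nabla\theta\cdot\nabla F|\le\frac{Ct}{\delta}\sqrt F\,|Z|_W\le C\eps^3\big(F+t|Z|_W^2\big).
\]
Together with \eqref{pointwise}, \eqref{key} and \eqref{theta}, this shows that the right-hand side of \eqref{dissipation} is at least
\[
\E_{f_s}\Big[(2\alpha-C\eps)|p|_W^2-C|p|^2_{\check W}+(2c-C\eps)\,t|Z|_W^2\Big].
\]
The last term is nonnegative for small $\eps$, and we discard it.

Now let $\theta_o$ be the weight attached to $W_o$, and set
\[
\Phi(s)=\sum_o\E_{f_s}\big[\theta_o|p|_{W_o}^2\big].
\]
By \eqref{theta}, $0\le\Phi(s)\le\E_{f_s}|p|^2$. Integrating in time and summing over $o$ with the help of \eqref{partition}, we get
\[
(2\alpha-C\eps)\int_0^\infty\E_{f_s}|p|^2\,\dd s\le\Phi(0)\le\E_{f_0}|p|^2=t^2\int\frac{|\nabla f_0|^2}{f_0}\,\dd\mu_t .
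\]
On the other hand, $\frac{\dd}{\dd s}\Ent_{\mu_t}(f_s)=-\frac1t\E_{f_s}|p|^2$, and $\Ent_{\mu_t}(f_s)\to0$ by ergodicity. Therefore
\[
\Ent_{\mu_t}(f_0)\le\frac{t}{2\alpha-C\eps}\int\frac{|\nabla f_0|^2}{f_0}\,\dd\mu_t .
\]
Given $h\in C_c^\infty(\R^n)$, take $f_0$ proportional to $h^2+\eta$ and let $\eta\to0^+$. This yields
\[
\CLS(\mu_t)\le\frac{t}{\alpha-C\eps}.
\]

\medskip
\noindent\textbf{Step 5.} \textit{Lower bound.}
Let $K=\CLS(\mu_t)/t$, so that $K\le C$ by Step 4. Let $y$ be a local vector and $X\sim\mu_t$. The law of $X+y$ has density $f(x)=e^{(V(x)-V(x-y))/t}$ with respect to $\mu_t$, and $\sqrt f\in H^1(\mu_t)$. The log-Sobolev inequality for $\sqrt f$ reads
\begin{equation}\label{shift}
2\,\E\big[V(X+y)-V(X)\big]\le K\,\E\big|\nabla V(X+y)-\nabla V(X)\big|^2 .
\end{equation}
Since $\E\nabla V(X)=0$, Taylor's formula and \eqref{frozen} give
\[
\E\big[V(X+y)-V(X)\big]=\int_0^1(1-s)\,\E\ip{H(X+sy)y}{y}\,\dd s=V(y)+O(\eps|y|^2).
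\]
In the same way,
\[
\nabla V(X+y)-\nabla V(X)-\nabla V(y)=\int_0^1\big(H(X+sy)-H(sy)\big)y\,\dd s
\]
has $L^2$ norm $O(\eps|y|)$. So \eqref{shift} implies $2V(y)\le K|\nabla V(y)|^2+C\eps|y|^2$ for all local $y$. Lemma \ref{glue} gives $1/\alpha\le K+C\eps$, and \eqref{mainLS} follows.
\end{proof}

\end{document}
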